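\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\title[Special Lagrangian spheres by an $L^2$ contraction]{Special Lagrangian Spheres on Collapsing K3\\ by an $L^2$ Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
Picard and Trinca showed that, for $K3$ surfaces collapsing to $\T^3/\Z_2$, a straight segment between two Taub--NUT bubbles is a limit of special Lagrangian two-spheres. We give a short proof of their theorem. The error in the special Lagrangian equation has a small primitive, and this turns the equation into a contraction in unweighted $L^2$, however long the sphere is. A single argument produces the long sphere, the spheres inside the bubbles, and tori over closed geodesics.
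\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
When Calabi--Yau manifolds collapse, their calibrated submanifolds are expected in many cases to become thin tubes around graphs in the limit space. Picard and Trinca \cite{PT} constructed such tubes in the $K3$ surfaces of Foscolo \cite{Foscolo}, which collapse along circles of length about $2\pi\epsilon$ to a flat three-dimensional orbifold. The circles over a suitable straight segment sweep out a sphere which is almost special Lagrangian, and the problem is to correct it.

Measured in units of the circle, this sphere has length of order $\epsilon^{-1}$. The flat model shows why the length is an obstacle, and also how to get around it.

\begin{ex}\label{ex:flat}
On $\R^3\times S^1$, put $w=x_1+i\psi$ and $z=x_2+ix_3$. For a suitable flat Calabi--Yau structure, a graph $z=f(w)$ over the cylinder $\{z=0\}$ is special Lagrangian exactly when the $(1,0)$-form $a=f\,dw$ is closed. If $f=\chi(\epsilon x_1)$ for a bump function $\chi$, then $a$ has size $1$ and $da$ has size $\epsilon$. So on long cylinders the solution of $da=F$ cannot be bounded uniformly by $F$. On the other hand, every compactly supported function $u$ satisfies
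\[
\|\partial u\|_{L^2}=\|\bar\partial u\|_{L^2},
\]
whatever the length of its support. This identity gives a uniform $L^2$ bound for a solution of $da=d\eta$ in terms of the \emph{primitive} $\eta$.
\end{ex}

The observation of this paper is that both the initial error and the nonlinear terms on $K3$ come with primitives that are small in $L^2$. The estimate in Example \ref{ex:flat} is then the only global estimate needed on the sphere.

\subsection{Main result}
Let $B=\T^3/\Z_2$, with a flat metric $g_E$, singular points $q_1,\dots,q_8$ and smooth locus $B_{\rm reg}$. A \emph{datum} $\mathcal D$ consists of distinct marked points $p_1,\dots,p_n\in B_{\rm reg}$ and integers $m_j\geq0$, $k_i\geq1$ with
\[
\sum_{j=1}^8m_j+\sum_{i=1}^nk_i=16.
\]
We say that hyperk\"ahler $K3$ surfaces \emph{collapse with datum $\mathcal D$} if they converge to $(B,g_E)$ in the Gromov--Hausdorff sense, with an ALF bubble of type $D_{m_j}$ shrinking to each $q_j$ and one of type $A_{k_i-1}$ shrinking to each $p_i$. We reprove the main theorem of \cite{PT}.

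\begin{thm}[Picard--Trinca]\label{thm:spheres}
Fix a datum $\mathcal D$ and an embedded straight segment $L_0\subseteq B_{\rm reg}$ from $p_1$ to $p_2$. Then some sequence of Calabi--Yau $K3$ surfaces $(M_\epsilon,g_\epsilon,\omega_\epsilon,\Omega_\epsilon)$, collapsing with datum $\mathcal D$ as $\epsilon\to0$, contains the following smooth embedded special Lagrangian submanifolds:
\begin{enumerate}
\item two-spheres $L_\epsilon$ which converge to $L_0$ in the Gromov--Hausdorff sense, both with their intrinsic metrics and as subsets of $M_\epsilon$;
\item for $i=1,2$, a further $k_i-1$ two-spheres which shrink to $p_i$.
\end{enumerate}
\end{thm}

The second theorem of \cite{PT} follows from the same proof.

\begin{thm}[Picard--Trinca]\label{thm:tori}
Fix a datum $\mathcal D$ and an embedded closed geodesic $L_0\subseteq B_{\rm reg}$ containing no marked point. Then some sequence of Calabi--Yau $K3$ surfaces collapsing with datum $\mathcal D$ contains special Lagrangian tori which converge to $L_0$ in the same sense.
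\end{thm}

\begin{rk}
Suppose that no marked point lies in the interior of $L_0$. The proof of Theorem \ref{thm:spheres} then works for all small $\epsilon$ in any of Foscolo's families whose monopole points at $p_1$ and $p_2$ lie on the line of $L_0$. Each sphere is a $C^1$-small normal graph over an explicit circle-invariant sphere. For part (1) alone, one monopole point on that line in each of the two bubbles is enough.
\end{rk}

\subsection{Related works}
The approximate solutions, the collinear placement of the monopole points, and the idea of realigning the hyperk\"ahler structure are taken from \cite{PT}. The model surfaces were studied by Lotay--Oliveira \cite{LO}. As in \cite{PT}, the ambient metrics come from Foscolo's theorem \cite{Foscolo}. Beyond that theorem we use only textbook facts, and no lemma of \cite{PT}.

The new part is the correction of the approximate solution. Picard and Trinca invert the linearized operator in weighted H\"older spaces, with a loss of about $\epsilon^{-1/2}$. This takes a blow-up argument in three regimes, a Liouville theorem on the cigar, and a weighted Poincar\'e inequality to control a two-dimensional approximate kernel. The loss is then balanced against the errors, and the small spheres and the tori are treated separately. Proposition \ref{prop:perturb} replaces all of these steps. Chiu--Lin \cite{CL} meet a similar loss for long spheres in Calabi--Yau threefolds, and also handle it with weighted spaces.

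The method has classical sources. Estimating an error in divergence form in $L^2$, and then improving the estimate locally, is the scheme of Joyce's existence theorems \cite[Theorem 11.6.1]{JoyceBook} and \cite[Theorem 5.3]{JoyceSL}. The identity in Example \ref{ex:flat} is the $L^2$ isometry of the Beurling transform, familiar from the Beltrami equation \cite[Chapter V]{Ahlfors}. Contracting in a weak norm on a set bounded in a strong norm is a standard device for quasilinear equations; see for example \cite{Kato}.

\subsection{Organization}
\textbf{Sections \ref{sec:hk} and \ref{sec:gh}} fix conventions and describe the model surfaces. \textbf{Section \ref{sec:k3}} states Foscolo's result in units where the circles have length about $2\pi$. \textbf{Section \ref{sec:construction}} writes the special Lagrangian equation as $da+a^*E=0$ and deduces both theorems from Proposition \ref{prop:perturb}, which solves this equation. \textbf{Section \ref{sec:analysis}} proves that proposition and can be read independently.

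Throughout, $\alpha\in(0,1)$ is fixed, $\epsilon$ is small, and the positive constants $c,C$ do not depend on $\epsilon$.

\section{Hyperk\"ahler four-manifolds}\label{sec:hk}

\subsection{Triples}
A triple $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ of closed two-forms on a four-manifold is \emph{hyperk\"ahler} if every cotangent space has a basis $e^0,\dots,e^3$ in which
\[
\sigma_i=e^i\wedge e^0+e^j\wedge e^k,\qquad (ijk)\ \text{cyclic}.
\]
These bases are orthonormal for a Ricci-flat metric. Each $\sigma_i$ is the K\"ahler form of a complex structure $J_i$, and $\sigma_2+i\sigma_3$ is a nowhere vanishing $(2,0)$-form for $J_1$. Rotating $\sigma$ by an element of $SO(3)$ gives another hyperk\"ahler triple with the same metric. A triple which is only close to the normal form still determines a metric, by a smooth pointwise formula \cite[\S2]{Foscolo}.

\subsection{Special submanifolds}\label{sec:special}
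The pair $(\omega,\Omega)=(\sigma_3,\sigma_1+i\sigma_2)$ is a Calabi--Yau structure. A surface $L$ is \emph{special Lagrangian} if $\omega$ and ${\rm Im}\,\Omega$ restrict to zero on it, that is,
\begin{equation}\label{eq:slag}
(\sigma_2+i\sigma_3)|_L=0.
\end{equation}
For a tangent vector $v\neq0$, this says that the tangent plane is orthogonal to $J_2v$ and $J_3v$, and hence spanned by $v$ and $J_1v$. So the solutions of \eqref{eq:slag} are the $J_1$-complex curves. In particular a $C^1$ solution is smooth, because it is locally the graph of a holomorphic function.

\section{Gibbons--Hawking geometry}\label{sec:gh}

\subsection{The ansatz}
Let $V$ be a positive harmonic function on a domain in $\R^3$. Let $\pi$ be a circle bundle over this domain, with a connection form $\theta$ of period $2\pi$ such that $d\theta=\star dV$. The Gibbons--Hawking triple \cite{GH} with potential $V$ is
\begin{equation}\label{eq:gh}
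\sigma_i=dx_i\wedge\theta+V\,dx_j\wedge dx_k.
\end{equation}
It is hyperk\"ahler, with metric $V|dx|^2+V^{-1}\theta^2$. The potential $V=1$ gives flat $\R^3\times S^1$. For distinct \emph{monopole points} $y_1,\dots,y_k$, the potential
\begin{equation}\label{eq:tn}
V=1+\sum_{l=1}^k\frac{1}{2|x-y_l|}
\end{equation}
gives a \emph{multi-Taub--NUT space}, the ALF space of type $A_{k-1}$. It is smooth and complete once a point is added over each $y_l$, and near such a point $\pi$ is the Hopf map $\R^4\to\R^3$.

Over a ball, one can add a small affine function $f$ to \eqref{eq:tn} without changing the manifold. Replace $\theta$ by $\theta+\pi^*\vartheta$, where $\vartheta$ is the radial primitive of $\star df$. The triple then changes by the smooth forms
\begin{equation}\label{eq:affine}
\pi^*(dx_i\wedge\vartheta+f\,dx_j\wedge dx_k).
\end{equation}

\subsection{Cylinders, cigars and spheres}
Let $I\subseteq\R^3$ be a line, ray or segment parallel to $e_1$. Suppose that its endpoints, if any, are monopole points and that it contains no others. The Hopf preimage of a ray is a plane, so $\Sigma=\pi^{-1}(I)$ is a smooth surface: a cylinder, a cigar or a sphere, respectively. Since $dx_2$ and $dx_3$ restrict to zero,
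\begin{equation}\label{eq:restrict}
\sigma_1|_\Sigma=dx_1\wedge\theta,\qquad \sigma_2|_\Sigma=\sigma_3|_\Sigma=0.
\end{equation}
Thus $\Sigma$ is special Lagrangian, as observed in \cite{LO}.

\section{Collapsing K3 surfaces}\label{sec:k3}

This section records what we use from \cite[\S\S4--6]{Foscolo}; another account is in \cite[\S4]{PT}. We multiply all lengths by $\epsilon^{-1}$. On the enlarged base $\epsilon^{-1}B$, let $x$ denote local Euclidean coordinates and let $\varrho$ be the distance to the set $\{p_i,q_j\}$. Put $R_\epsilon=\epsilon^{-3/5}$.

\subsection{Reference triple}
The datum determines, up to a constant, a harmonic function $h$ on $B\setminus\{p_i,q_j\}$. In terms of the distance $r$ to a puncture, $h=(m_j-2)/r+O(1)$ at $q_j$, and
\[
h=\frac{k_i}{2r}+\lambda_i+\ell_i+O(r^2)\quad\text{at }p_i,
\]
where $\lambda_i$ is constant and $\ell_i$ is linear. Choose a $D_{m_j}$ ALF space for each $q_j$. For each $p_i$, choose distinct monopole points $y_1,\dots,y_{k_i}\in\R^3$ with sum zero.

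From these choices Foscolo builds a closed manifold $M_\epsilon$ with a triple $\sigma$ of closed two-forms, whose metric we call $g$. Away from the eight dihedral bubbles there is a projection $\pi$ to $\epsilon^{-1}B$, and $\sigma$ has the following form.
\begin{itemize}
\item \emph{Bulk.} Over $\{\varrho\geq2R_\epsilon\}$, it is locally the Gibbons--Hawking triple with potential $V^{\rm bulk}(x)=1+\epsilon h(\epsilon x)$.
\item \emph{Bubble.} Over the ball $\{|x|\leq3R_\epsilon\}$ centered at $p_i$, it equals $\sigma^{\rm tn}+\pi^*du$. Here $\sigma^{\rm tn}$ is the Gibbons--Hawking triple with potential
\[
V^{\rm tn}(x)=1+\sum_{l=1}^{k_i}\frac{1}{2|x-y_l|}+\epsilon\lambda_i+\epsilon^2\ell_i(x),
\]
and $u$ is a triple of one-forms on the ball. It vanishes for $|x|\leq R_\epsilon$ and tends uniformly to zero, with all its derivatives, as $\epsilon\to0$.
\end{itemize}
The term $\pi^*du$ interpolates between the two ansatzes. On $\{R_\epsilon\leq|x|\leq3R_\epsilon\}$ their potentials differ by a harmonic function of size $O(\epsilon^3|x|^2+|x|^{-3})=O(\epsilon^{9/5})$, and their connections differ by a one-form on the base of the same size. By \eqref{eq:gh} the difference of the triples is pulled back from the base, and $u$ is a cutoff of its primitive.

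\subsection{Genuine triple}
The following theorem is stated in the original units, so its norms refer to the metric $\epsilon^2g$. In the norm $C^{1,\alpha}_\delta$, the quantities $|\mathbf a|$, $|\nabla\mathbf a|$ and $[\nabla\mathbf a]_\alpha$ carry the weights $\rho^{-\delta}$, $\rho^{1-\delta}$ and $\rho^{1+\alpha-\delta}$. All we need to know about the function $\rho$ is that $\rho\geq c\epsilon$.

\begin{thm}[{Foscolo \cite[\S6]{Foscolo}}]\label{thm:foscolo}
Let $\delta\in(-\frac12,0)$. For small $\epsilon$, the manifold $M_\epsilon$ is a $K3$ surface and has a hyperk\"ahler triple
\[
\epsilon^2\tilde\sigma=\epsilon^2\sigma+d\mathbf a+\zeta,\qquad
\|\mathbf a\|_{C^{1,\alpha}_\delta}+\|\zeta\|_{L^2}\leq C\epsilon^{(11-2\delta)/5}.
\]
Here $\mathbf a$ is a triple of smooth one-forms, and each component of $\zeta$ is a constant linear combination of $\sigma_1,\sigma_2,\sigma_3$. The metrics $g_\epsilon$ of $\epsilon^2\tilde\sigma$ collapse with datum $\mathcal D$, and the convergence to $B$ is realized by the projections $\epsilon\pi$.
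\end{thm}

Take $\delta=-\frac13$, so that the bound is $C\epsilon^{7/3}$. From $\rho\geq c\epsilon$ we get
\[
|\mathbf a|+\epsilon|\nabla\mathbf a|+\epsilon^{1+\alpha}[\nabla\mathbf a]_\alpha\leq C\epsilon^2 .
\]
Passing from $\epsilon^2g$ to $g$ multiplies the norm of a one-form by $\epsilon$, so $\mathbf b=\epsilon^{-2}\mathbf a$ is $O(\epsilon)$ in $C^{1,\alpha}(g)$. Next, with respect to $\epsilon^2g$ the bulk has volume at least $c\epsilon$, and there the forms $\epsilon^2\sigma_i$ are orthogonal of length $\sqrt2$. So the coefficients of $\zeta$ in this basis are $O(\epsilon^{7/3-1/2})$. Altogether, for a constant $3\times3$ matrix $A$,
\begin{equation}\label{eq:genuine}
\tilde\sigma=A\sigma+d\mathbf b,\qquad A\to{\rm Id},\qquad \|\mathbf b\|_{C^{1,\alpha}(g)}\leq C\epsilon.
\end{equation}
In particular $\epsilon^{-2}g_\epsilon=(1+o(1))g$ uniformly. From now on all norms are unweighted and are taken with respect to $g$.

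\section{Construction of special Lagrangians}\label{sec:construction}

\subsection{Approximate solutions}
Until \S\ref{sec:extra}, assume that no marked point lies in the interior of $L_0$. Lift a neighborhood of $L_0$ isometrically to $\T^3$. This is also possible for a closed geodesic, because the involution reverses directions. Choose the coordinates so that $L_0$ has direction $e_1$.

For Theorem \ref{thm:spheres}, place the monopole points at $p_1$ and $p_2$ on the $e_1$-axis. Let $I\subseteq\epsilon^{-1}B$ be one of the following:
\begin{itemize}
\item the part of $\epsilon^{-1}L_0$ from the last monopole point at $p_1$ to the first one at $p_2$;
\item one of the $k_i-1$ segments between consecutive monopole points at $p_i$, where $i=1,2$;
\item for Theorem \ref{thm:tori}, the closed geodesic $\epsilon^{-1}L_0$.
\end{itemize}
The surface $\Sigma=\Sigma_\epsilon=\pi^{-1}(I)$ is a sphere in the first two cases and a torus in the third. We treat all three together. Since $I$ is one-dimensional, $\pi^*du$ restricts to zero on $\Sigma$. Hence \eqref{eq:restrict} holds exactly for the reference triple on all of $\Sigma$.

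\begin{lem}\label{lem:models}
Let $\epsilon\to0$ along a sequence, and let $z_\epsilon\in\Sigma_\epsilon$. Along a subsequence, $(M_\epsilon,\sigma,\pi,\Sigma_\epsilon,z_\epsilon)$ converges smoothly on bounded sets to one of the following models:
\begin{enumerate}
\item flat $\R^3\times S^1$ with a cylinder, if $\varrho(\pi(z_\epsilon))\to\infty$;
\item a multi-Taub--NUT space with a cigar or a sphere, otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), any ball of fixed radius about $\pi(z_\epsilon)$ eventually lies in the bulk region or in a bubble region. In both regions $|V-1|\leq C(\epsilon+\varrho^{-1})$ for large $\varrho$. Since $V$ is harmonic, $V\to1$ smoothly on such balls. Then $d\theta=\star dV\to0$, so in radial gauge $\theta\to d\psi$ smoothly, where $\psi$ is the angle on the fiber. Also $u\to0$ smoothly.

In case (2), pass to a subsequence along which $\pi(z_\epsilon)$ stays a bounded distance from one point $p_i$. On bounded sets $u$ is eventually zero, and $V^{\rm tn}$ differs from \eqref{eq:tn} by an affine function which tends to zero. The triples converge by \eqref{eq:affine}.

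In both cases $I$ meets each fixed ball in a fixed line, ray or segment for small $\epsilon$. So these identifications carry $\Sigma_\epsilon$ onto the model surface.
\end{proof}

Applying the lemma at points where a proposed local bound fails shows that the surfaces $\Sigma_\epsilon$ have \emph{uniformly bounded geometry}. By this we mean a uniform lower bound on the injectivity radius and uniform bounds on the curvature and each of its derivatives. In the same way, $\sigma_1|_\Sigma$ is $1+o(1)$ times an area form, and we use it to orient $\Sigma$. By \eqref{eq:restrict},
\begin{equation}\label{eq:area}
{\rm Area}(\Sigma)=(2\pi+o(1))\,{\rm Length}(I)\leq C\epsilon^{-1}.
\end{equation}

\subsection{Realignment of the hyperk\"ahler structure}
Define
\[
\Theta=(A^{-1}\tilde\sigma)_2+i(A^{-1}\tilde\sigma)_3 .
\]
By \eqref{eq:genuine}, there is a complex one-form $\mu$ on $M_\epsilon$ with
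\begin{equation}\label{eq:Theta}
\Theta=\sigma_2+i\sigma_3+d\mu,\qquad\|\mu\|_{C^{1,\alpha}}\leq C\epsilon.
\end{equation}
Together with \eqref{eq:restrict} and \eqref{eq:area}, this gives the key estimate
\begin{equation}\label{eq:primitive}
\Theta|_\Sigma=d(\mu|_\Sigma),\qquad\|\mu|_\Sigma\|_{L^2(\Sigma)}\leq C\epsilon^{1/2}.
\end{equation}
Let $v_2,v_3$ be an orthonormal basis for the span of the last two rows of $A^{-1}$, and let $v_1=v_2\times v_3$. Then
\[
\omega_\epsilon=\epsilon^2\,v_3\cdot\tilde\sigma,\qquad
\Omega_\epsilon=\epsilon^2(v_1\cdot\tilde\sigma+i\,v_2\cdot\tilde\sigma)
\]
is a Calabi--Yau structure with metric $g_\epsilon$. It is the same for every choice of $I$. The forms $\omega_\epsilon$ and ${\rm Im}\,\Omega_\epsilon$ are linear combinations of ${\rm Re}\,\Theta$ and ${\rm Im}\,\Theta$. So \emph{any surface on which $\Theta$ vanishes is special Lagrangian for $(\omega_\epsilon,\Omega_\epsilon)$}.

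\subsection{The equation for a graph}
The metric and orientation make $\Sigma$ a Riemann surface. Let $K=\Lambda^{1,0}T^*\Sigma$, and give its total space the metric induced by the Levi-Civita connection. Let $\tau$ be the tautological one-form on $K$. At the point $\xi\,dw$, where $w$ is a local holomorphic coordinate, $\tau=\xi\,dw$. Thus $a^*\tau=a$ for every section $a$.

We identify the normal bundle of $\Sigma$ with $K$ by the map
\[
\beta(v)=\big(\iota_v(\sigma_2+i\sigma_3)|_\Sigma\big)^{1,0}.
\]

\begin{lem}\label{lem:tube}
There is $r_0>0$ such that, for small $\epsilon$, the map $\beta$ is an isomorphism and $\Phi=\exp^g\circ\,\beta^{-1}$ embeds the disc bundle $D\subseteq K$ of radius $r_0$ in $M_\epsilon$, with uniform bounds on each derivative. The closed two-form
\[
E=\Phi^*\Theta-d\tau
\]
is uniformly bounded in $C^{0,\alpha}(D)$, and $|E|\to0$ uniformly at the points of the zero section.
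\end{lem}

\begin{proof}
First consider a model from Lemma \ref{lem:models}. There the tangent and normal planes of $\Sigma$ are $J_1$-complex lines, and $\sigma_2+i\sigma_3$ is a nonzero $(2,0)$-form. It therefore vanishes on each line and pairs the two lines complex bilinearly and nondegenerately. So $\beta$ is an isomorphism, and for tangent vectors $X,X'$ and normal vectors $v,v'$,
\[
(\sigma_2+i\sigma_3)(X+v,X'+v')=\beta(v)(X')-\beta(v')(X).
\]
The right side is the value of $d\tau=d\xi\wedge dw$ on the corresponding vectors of $T\Sigma\oplus K$. Hence, in the model, $\Phi^*(\sigma_2+i\sigma_3)=d\tau$ at every point of the zero section.

The objects $\beta$, $\Phi$ and $\tau$ are built locally from $\sigma$ and $\Sigma$, so they also converge smoothly in Lemma \ref{lem:models}. Arguing by contradiction along a sequence $z_\epsilon$, we find that $\beta$ is uniformly invertible, that $\Phi$ and $\Phi^*(\sigma_2+i\sigma_3)-d\tau$ have uniformly bounded derivatives on the unit disc bundle, and that the latter form tends to zero along the zero section.

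If there were no uniform $r_0$, then $\Phi$ would have a critical point, or two distinct points with the same image, at distance $o(1)$ from the zero section. In the second case the two base points are $o(1)$ apart in $M_\epsilon$. Both cases are impossible, since near the base point $\Phi$ converges smoothly along a subsequence to an embedding. Finally, $\Phi^*d\mu=O(\epsilon)$ in $C^{0,\alpha}(D)$ by \eqref{eq:Theta}.
\end{proof}

For a section $a$ of $D$ we have $(\Phi\circ a)^*\Theta=da+a^*E$. So the equation to be solved is
\begin{equation}\label{eq:main}
da+a^*E=0,\qquad a\in\Omega^{1,0}(\Sigma).
\end{equation}

\subsection{Fixed point theorem}
The next statement is proved in Section \ref{sec:analysis}. It makes no assumption on the diameter, the area or the genus.

\begin{prop}\label{prop:perturb}
Let $\Sigma_\epsilon$ be closed connected oriented Riemannian surfaces with uniformly bounded geometry. Let $E_\epsilon$ be smooth closed complex two-forms on the disc bundles $D_\epsilon\subseteq\Lambda^{1,0}T^*\Sigma_\epsilon$ of a fixed radius. Suppose that, as $\epsilon\to0$:
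\begin{enumerate}
\item[(a)] $\|E_\epsilon\|_{C^{0,\alpha}}\leq C$, and $|E_\epsilon|\to0$ uniformly at the points of the zero section;
\item[(b)] the pullback of $E_\epsilon$ by the zero section is $d\mu_\epsilon$, with $\|\mu_\epsilon\|_{L^2}\to0$.
\end{enumerate}
Then for small $\epsilon$, equation \eqref{eq:main} has a $C^1$ solution $a_\epsilon$, and $\|a_\epsilon\|_{C^1}\to0$.
\end{prop}

In our setting, (a) is Lemma \ref{lem:tube} and (b) is \eqref{eq:primitive}. So we obtain embeddings
\[
f_\epsilon=\Phi\circ a_\epsilon:\Sigma_\epsilon\to M_\epsilon,\qquad f_\epsilon^*\Theta=0.
\]
Their images are special Lagrangian for $(\omega_\epsilon,\Omega_\epsilon)$, and are smooth by \S\ref{sec:special}.

\subsection{Gromov--Hausdorff convergence}
Since $a_\epsilon\to0$ in $C^1$, the bounds on $\Phi$ and \eqref{eq:genuine} give
\begin{equation}\label{eq:close}
\sup_{z\in\Sigma}d_g(f_\epsilon(z),z)\to0,\qquad
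f_\epsilon^*g_\epsilon=(1+o(1))\,\epsilon^2g|_\Sigma.
\end{equation}
Suppose first that $I$ joins consecutive monopole points at $p_i$. Then $\Sigma$ is a fixed sphere in the bubble, so $f_\epsilon(\Sigma)$ has $g_\epsilon$-diameter $O(\epsilon)$ and shrinks to $p_i$. By \eqref{eq:close}, different segments give different spheres. This proves Theorem \ref{thm:spheres}(2).

In the other two cases put $L_\epsilon=f_\epsilon(\Sigma)$. The set $\epsilon I$ is $L_0$ with at most two end pieces of length $O(\epsilon)$ removed. So $\epsilon\pi(L_\epsilon)\to L_0$ in the Hausdorff distance of $B$, which is the convergence as subsets.

For the intrinsic metrics, \eqref{eq:close} lets us replace $L_\epsilon$ by $(\Sigma,\epsilon^2g)$. Fix $\kappa\in(0,1)$. By Lemma \ref{lem:models}(1) there is $R$ such that, for small $\epsilon$, the part of $\Sigma$ over $\{\varrho\geq R\}$ satisfies $1-\kappa\leq|\nabla^\Sigma x_1|\leq1+\kappa$ and has fibers of length at most $3\pi$. By Lemma \ref{lem:models}(2), the rest of $\Sigma$ consists of at most two caps, with diameters bounded in terms of $R$. It follows that
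\[
\frac{d_I(\pi z,\pi z')}{1+\kappa}-C_R\leq d_\Sigma(z,z')\leq\frac{d_I(\pi z,\pi z')}{1-\kappa}+C_R ,
\]
where $d_I$ is the distance along $I$. The lower bound comes from integrating $dx_1$ along a path. For the upper bound, follow a gradient line of $x_1$ and then a fiber. Now multiply by $\epsilon$, let $\epsilon\to0$, and then let $\kappa\to0$. This shows that $\epsilon\pi:(\Sigma,\epsilon^2g)\to L_0$ is an $o(1)$-isometry, and gives Theorem \ref{thm:spheres}(1) and Theorem \ref{thm:tori}.

\subsection{Marked points on the segment}\label{sec:extra}
Finally, suppose that other marked points lie in the interior of the segment $L_0$. For each integer $N\geq1$, move them off $L_0$ by less than $1/N$, keeping their weights. Apply the construction above to this datum. Choose $\epsilon_N<1/N$ so small that all the convergence statements, including those for $M_\epsilon$ and its bubbles, hold to within $1/N$. The sequence $M_{\epsilon_N}$ collapses with the original datum $\mathcal D$ and satisfies Theorem \ref{thm:spheres}.

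\section{Analysis in \texorpdfstring{$L^2$}{L2}}\label{sec:analysis}

It remains to prove Proposition \ref{prop:perturb}. We omit the subscript $\epsilon$ and put $\gamma=\alpha/2$.

\subsection{The linear equation}

\begin{lem}\label{lem:linear}
There is a linear map $P$ from smooth exact complex two-forms on $\Sigma$ to smooth $(1,0)$-forms such that $dPF=F$ and
\begin{align}
\|P\,d\eta\|_{L^2}&\leq\sqrt2\,\|\eta\|_{L^2},\label{eq:L2}\\
\|PF\|_{C^{1,\gamma}}&\leq C\big(\|F\|_{C^{0,\gamma}}+\|PF\|_{L^2}\big).\label{eq:schauder}
\end{align}
\end{lem}

\begin{proof}
Let $F=d\eta$. Since $\int_\Sigma F=0$, the Poisson equation $d\partial\varphi=F$ has a solution $\varphi$, unique up to a constant. Put $PF=\partial\varphi$. By Stokes' theorem,
\[
\|\partial\varphi\|_{L^2}^2-\|\bar\partial\varphi\|_{L^2}^2=i\int_\Sigma d\varphi\wedge d\bar\varphi=0,
\]
so $\|d\varphi\|_{L^2}=\sqrt2\,\|\partial\varphi\|_{L^2}$. The form $\partial\varphi-\eta$ is closed, so Stokes' theorem also gives
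\[
\|\partial\varphi\|_{L^2}^2=i\int_\Sigma\partial\varphi\wedge d\bar\varphi=i\int_\Sigma\eta\wedge d\bar\varphi\leq\sqrt2\,\|\eta\|_{L^2}\|\partial\varphi\|_{L^2}.
\]
This proves \eqref{eq:L2}. On $(1,0)$-forms, $d$ is the elliptic operator $\bar\partial$. Its interior Schauder estimate on balls of a fixed radius gives \eqref{eq:schauder}, because the $L^2$ norm on a ball is at most the $L^2$ norm on $\Sigma$. The constant is uniform by bounded geometry.
\end{proof}

\subsection{The nonlinear term}
Put $s=3\|\mu\|_{L^2}$, so that $s\to0$ by (b). Consider the convex set of smooth forms
\[
\mathcal U=\{a\in\Omega^{1,0}(\Sigma):\ \|a\|_{C^{1,\gamma}}\leq1,\ \|a\|_{L^2}\leq s\}.
\]

\begin{lem}\label{lem:nonlinear}
For small $\epsilon$, every $a\in\mathcal U$ takes values in $D$. There are numbers $\nu=\nu_\epsilon\to0$ such that, for all $a,a'\in\mathcal U$,
\begin{gather}
\|a^*E\|_{C^{0,\gamma}}\leq C\nu^{1/2},\label{eq:holder}\\
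a^*E-a'^*E=d\eta\quad\text{for a one-form $\eta$ with}\quad|\eta|\leq C\nu\,|a-a'|.\label{eq:homotopy}
\end{gather}
\end{lem}

\begin{proof}
Let $m=\max|a|\leq1$. Since $|\nabla a|\leq1$, we have $|a|\geq m/2$ on a ball of radius $m/2$, whose area is at least $cm^2$. Thus $m^4\leq Cs^2$. So the graphs of all elements of $\mathcal U$ lie in the disc bundle of radius $Cs^{1/2}$, which is contained in $D$ for small $\epsilon$. Let $\nu$ be the supremum of $|E|$ on this smaller bundle. Then $\nu\to0$ by (a).

In uniform local charts, the coefficients of $E$ along the graph of $a$ are bounded by $C\nu$. By (a), their values over two points at distance $d$ differ by at most
\[
C\min(\nu,d^\alpha)\leq C\nu^{1/2}d^{\gamma}.
\]
The form $a^*E$ is obtained by multiplying these coefficients by entries of the differential of the map $a:\Sigma\to D$, and those entries are bounded in $C^{0,\gamma}$. This proves \eqref{eq:holder}.

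Let $a_t=a'+t(a-a')\in\mathcal U$, and regard $a-a'$ as a vertical vector field along $a_t$. Since $E$ is closed, Cartan's formula gives $a^*E-a'^*E=d\eta$ with
\[
\eta=\int_0^1a_t^*(\iota_{a-a'}E)\,dt.
\]
No derivative of the vector field $a-a'$ appears here. As $|E|\leq\nu$ along $a_t$ and $|\nabla a_t|\leq1$, we obtain \eqref{eq:homotopy}.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Proposition \ref{prop:perturb}]
By (b), and by \eqref{eq:homotopy} with $a'=0$, the form $a^*E$ is exact for every $a\in\mathcal U$. So we may define
\[
\mathcal N(a)=-P(a^*E).
\]
For small $\epsilon$, \eqref{eq:L2} and \eqref{eq:homotopy} give
\[
\|\mathcal N(a)-\mathcal N(a')\|_{L^2}\leq\tfrac12\|a-a'\|_{L^2},\qquad
\|\mathcal N(0)\|_{L^2}\leq\sqrt2\,\|\mu\|_{L^2}\leq\tfrac12s.
\]
Hence $\|\mathcal N(a)\|_{L^2}\leq s$ on $\mathcal U$. Then \eqref{eq:schauder} and \eqref{eq:holder} give
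\begin{equation}\label{eq:final}
\|\mathcal N(a)\|_{C^{1,\gamma}}\leq C(\nu^{1/2}+s)\to0.
\end{equation}
Therefore, for small $\epsilon$, the map $\mathcal N$ sends $\mathcal U$ to itself and is a contraction for the $L^2$ distance.

Fix such an $\epsilon$. The iterates $a_j=\mathcal N^j(0)$ are Cauchy in $L^2$ and bounded in $C^{1,\gamma}$. By the Arzel\`a--Ascoli theorem they converge in $C^1$ to a section $a$. Passing to the limit in $da_{j+1}=-a_j^*E$ gives \eqref{eq:main}. By \eqref{eq:final}, $\|a\|_{C^1}\to0$ as $\epsilon\to0$.
\end{proof}

This completes the proofs of Theorems \ref{thm:spheres} and \ref{thm:tori}.

\end{document}
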